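\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\title{A short proof of the existence of HCMU metrics on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Q. Chen, X. X. Chen and Y. Wu proved that Chen's angle condition is
sufficient for the existence of a HCMU metric on $S^2$ with prescribed
saddle points. We give a short proof without cutting or gluing. The
metric is given by one formula, whose parameters exist because $N$
homogeneous equations in $N+1$ unknowns have a nonzero solution.
\end{abstract}

\section{Introduction}

Let $p_1,\dots,p_n$ be distinct points of a closed oriented surface
$M$, and let $\alpha_1,\dots,\alpha_n$ be positive numbers different
from $1$. A metric on the K-Surface $M_{\{\alpha_1,\dots,\alpha_n\}}$ is
a Riemannian metric $g$ that is smooth away from the $p_i$ and has angle
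$2\pi\alpha_i$ at $p_i$. This means that, in a complex coordinate $z$
centered at $p_i$,
\begin{equation}\label{cone}
g=h\,|z|^{2\alpha_i-2}|dz|^2,
\end{equation}
where $h$ is positive, continuous, and smooth for $z\ne0$.

A K-Surface need not carry a metric of constant curvature. As a
substitute, X. X. Chen [1], [2] studied critical points of the Calabi
energy $\int K^2\,dg$, where $K=-e^{-2\varphi}\triangle\varphi$ is the
curvature of $g=e^{2\varphi}|dz|^2$. Among them are the \emph{HCMU
metrics}: those of finite area and finite Calabi energy for which $K$ is
not constant and
\begin{equation}\label{hcmu}
K_{,zz}=K_{zz}-2\varphi_zK_z=0 .
\end{equation}
Their angles obey the following Obstruction Theorem, which we quote only
to explain the hypothesis of Theorem A.

\medskip\noindent{\bf Theorem 1 [1].} {\it If the saddle points of the
curvature of a HCMU metric on $M_{\{\alpha_1,\dots,\alpha_n\}}$ are the
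$p_j$, $j\in J$, then $K$ has exactly
$\sum_{j\in J}\alpha_j+\chi(M)-n$ critical points other than
$p_1,\dots,p_n$. In particular this number is nonnegative.}
\medskip

The main theorem of Chen, Chen and Wu [3] is the converse on the sphere.
The purpose of this note is to prove it more simply.

\medskip\noindent{\bf Theorem A [3].} {\it Let $p_1,\dots,p_n$ be
distinct points of $S^2$ and let $\alpha_1,\dots,\alpha_n$ be positive
numbers different from $1$. Let $J\subset\{1,\dots,n\}$ be a nonempty
set such that $\alpha_j$ is an integer for each $j\in J$, and suppose
that
\begin{equation}\label{cond}
S:=\sum_{j\in J}\alpha_j+2-n\ge0 .
\end{equation}
Then there is a HCMU metric on $S^2$, smooth away from the $p_i$, which
has angle $2\pi\alpha_i$ at $p_i$ for every $i$, and whose curvature has
the $p_j$, $j\in J$, as its only saddle points.}
\medskip

As in [3], the conformal class is not prescribed (see Remark 1). We take
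the metric from the following family.

\medskip\noindent{\bf Theorem B.} {\it Let $a_1,\dots,a_N\in\C$ be
distinct, let $x_1,\dots,x_N$ be positive numbers with sum $X$, and let
$0<y<X$. Put
$$r=\frac Xy,\qquad f(z)=\sum_{i=1}^N\frac{x_i}{z-a_i},\qquad
\rho(z)=\prod_{i=1}^N|z-a_i|^{2x_i},$$
and define $s(z)\ge0$ by $s(1+s)^{r-1}=\rho$. Then
\begin{equation}\label{metric}
g=\frac{4s(1+s)}{(1+rs)^3}\,|f|^2|dz|^2
\end{equation}
is a HCMU metric on $\C\cup\{\infty\}$. Its singular points and the
critical points of $K$ all occur in the following list:
\begin{enumerate}
\item[(a)] $a_i$ is a maximum point of $K$, with angle $2\pi x_i$;
\item[(b)] $\infty$ is a minimum point of $K$, with angle $2\pi y$;
\item[(c)] a zero of $f$ in $\C$ of order $m$ is a saddle point of $K$,
with angle $2\pi(m+1)$.
\end{enumerate}
The metric is smooth at those of these points where the angle is
$2\pi$.}
\medskip

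Theorem B is a direct computation. To deduce Theorem A, one has to place
the poles $a_i$ so that $f$ has zeros of the required orders. This is
the real difficulty, and Lemma 1 of Section 3 settles it in a few lines.

The proof in [3] classifies the rotationally symmetric HCMU metrics
(footballs), determines when two of them can be glued, and then slits
and glues footballs one saddle point after another. Lu and Xu [10]
recover the angle condition, in every genus and with cusps allowed, by
refining the football decomposition into a description of HCMU surfaces
by weighted graphs. Neither footballs nor graphs are needed here. From
[3] we keep two ideas: to use a single minimum point, and to move the
singular points by a diffeomorphism at the end.

Building a HCMU metric from a meromorphic $1$-form, here $f\,dz$, is the
method of Chen and Wu [5]; earlier explicit formulas are in Lin and Zhu
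[9] and in [4]. Theorem B is a special case of the construction of [5],
written in a variable $s$ that makes it quick to verify. Wei and Wu [13]
used that construction to obtain metrics with arbitrarily placed
singular points when at least $n-2$ of the $\alpha_i$ are integers (see
also [11]). The possible residues and orders of zeros of a $1$-form on
the sphere are known from Eremenko [6] and from Gendron and Tahar [7],
so Theorem A also follows by combining [5] with either paper. Those
results are much more general than what is needed here, and they rest on
gluing flat surfaces and, in [6], on a case of the Hurwitz existence
problem. For forms with a single zero, Sugiyama [12] studied the residue
conditions as homogeneous equations in projective space. The new step in
this note is the proof of Lemma 1, which handles any number of zeros and
keeps the poles apart by means of one additional equation. None of the
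results just described is used in the proofs.

\section{Proof of Theorem B}

\subsection{Preliminaries}

For $r>0$ let $\Psi_r(s)=s(1+s)^{r-1}$. We have $\Psi_r(0)=0$,
$\Psi_r(\infty)=\infty$ and $\Psi_r'(s)=(1+s)^{r-2}(1+rs)>0$, so
$\Psi_r$ is an increasing diffeomorphism of $[0,\infty)$, smooth with
smooth inverse up to the endpoint. Thus $s=\Psi_r^{-1}(\rho)$ is well
defined and continuous on $\C$, and it is smooth wherever $\rho$ is. At
infinity we will use the identity
\begin{equation}\label{sym}
\Psi_{1/r}(1/s)=\Psi_r(s)^{-1/r}\qquad(s>0).
\end{equation}

\subsection{Proof of the theorem}

\noindent{\it Step 1: the HCMU equation.}
Away from the points (a)--(c), $g$ is a smooth metric, and a local
primitive $w$ of $f$ is a complex coordinate. Choose $w$ with real part
$u=\frac12\log\rho$, and let a prime denote $d/du$. Differentiating
$\log s+(r-1)\log(1+s)=2u$ gives $s'=2s(1+s)/(1+rs)$. Hence
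$g=e^{2\varphi}|dw|^2$, where $\varphi$ depends only on $u$ and
$$e^{2\varphi}=\frac{4s(1+s)}{(1+rs)^3}=\frac{2s'}{(1+rs)^2}.$$
Two differentiations give
$$\varphi'=\frac{1+2(1-r)s-rs^2}{(1+rs)^2},\qquad
\varphi''=-\frac{2s'\,\bigl[\,2r-1+(2-r)rs\,\bigr]}{(1+rs)^3}.$$
Therefore
\begin{equation}\label{curv}
K=-e^{-2\varphi}\varphi''=2-r+\frac{3(r-1)}{1+rs},\qquad
K'=-\tfrac32\,r(r-1)\,e^{2\varphi}.
\end{equation}
The second formula gives $K_{,ww}=\frac14(K''-2\varphi'K')=0$, which is
(\ref{hcmu}). Since $r>1$, it also gives $K'<0$. So $K$ is not constant
and has no critical points besides (a)--(c).

\medskip\noindent{\it Step 2: the angles.}
(a) Since $s=\rho\,(1+s)^{1-r}$, we can write
$$g=\frac{4(1+s)^{2-r}}{(1+rs)^3}\;\rho\,|f|^2|dz|^2 .$$
Near $a_i$, the product $\rho|f|^2$ is $|z-a_i|^{2x_i-2}$ times a smooth
positive function. So $g$ has the form (\ref{cone}) with angle
$2\pi x_i$. If $x_i=1$, then $\rho$ is smooth at $a_i$, and hence so are
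$s$ and $g$.

(b) Put $\zeta=1/z$, $\eta=1/s$ and $\tilde\rho=\rho^{-1/r}$. By
(\ref{sym}) we have $\eta=\Psi_{1/r}^{-1}(\tilde\rho)$, and
$$g=\frac{4\eta(1+\eta)}{(r+\eta)^3}\,|f|^2|dz|^2
=\frac{4(1+\eta)^{2-1/r}}{(r+\eta)^3}\;\tilde\rho\,|f|^2|dz|^2 .$$
Near $\zeta=0$, the function $\tilde\rho$ is $|\zeta|^{2y}$ times a
smooth positive function, and $f\,dz$ has a simple pole with residue
$-X$. As in (a), the angle is $2\pi y$, and $g$ is smooth if $y=1$.

(c) At a zero $b$ of $f$ of order $m$, the function $s$ is smooth and
positive. So $g$ is $|z-b|^{2m}|dz|^2$ times a smooth positive function,
and the angle is $2\pi(m+1)$.

\medskip\noindent{\it Step 3: the critical points.}
By (\ref{curv}), $K$ is a strictly decreasing continuous function of
$\rho\in[0,\infty]$. It therefore takes its maximum $2r-1$ exactly at
the $a_i$, and its minimum $2-r$ exactly at $\infty$. At a zero $b$ of
$f$ of order $m$ we have $u-u(b)=\mathrm{Re}\,\xi^{m+1}$ in a suitable
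complex coordinate $\xi$, so $b$ is a saddle point of $u$ and of $K$.
Finally, the area is finite by Step 2, and the Calabi energy is finite
because $K$ is bounded. $\Box$

\section{Proof of Theorem A}

We use one standard fact, a consequence of the projective dimension
theorem [8, Chapter I, Theorem 7.2]: {\it any $N$ homogeneous
polynomials of positive degree in $N+1$ complex variables have a common
zero other than the origin.}

\medskip\noindent{\bf Lemma 1.} {\it Let $N\ge2$, let $x_1,\dots,x_N$ be
positive numbers with sum $X$, and let $P$ be a monic complex polynomial
of degree $N-1$. Then there are distinct $a_1,\dots,a_N\in\C$, none of
them a root of $P$, such that}
\begin{equation}\label{key}
\sum_{i=1}^N\frac{x_i}{z-a_i}=\frac{X\,P(z)}{(z-a_1)\cdots(z-a_N)} .
\end{equation}

\noindent{\it Proof:} Write
$P=z^{N-1}+\gamma_1z^{N-2}+\dots+\gamma_{N-1}$. For $a\in\C^N$ put
$$P_a(z)=\frac1X\prod_{l=1}^N(z-a_l)\cdot\sum_{i=1}^N\frac{x_i}{z-a_i}
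=z^{N-1}+c_1(a)z^{N-2}+\dots+c_{N-1}(a).$$
Each $c_m$ is a homogeneous polynomial of degree $m$. Hence the $N$
equations
\begin{equation}\label{system}
c_m(a)=\gamma_mt^m\quad(1\le m\le N-1),\qquad
\prod_{i<l}(a_i-a_l)=t^{N(N-1)/2}
\end{equation}
have a solution $(a,t)\ne(0,0)$ in $\C^N\times\C$.

Suppose that $t=0$. Then $P_a=z^{N-1}$, and some number $b$ occurs
exactly $\mu\ge2$ times among the $a_i$. Because the $x_i$ are positive,
$\sum x_i/(z-a_i)$ has a simple pole at $b$. So $P_a$ vanishes at $b$ to
order exactly $\mu-1\ge1$. As $P_a=z^{N-1}$, this forces $b=0$ and
$\mu=N$. Thus $(a,t)=(0,0)$, a contradiction.

By homogeneity we may therefore take $t=1$. Then (\ref{system}) says
that $P_a=P$ and that the $a_i$ are distinct. This proves (\ref{key}),
and $P(a_i)\neq0$ because the left side of (\ref{key}) has a pole at
$a_i$. $\Box$

\medskip\noindent{\it Proof of Theorem A.}
Choose any distinct points $b_j\in\C$, $j\in J$, and put
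$$P(z)=\prod_{j\in J}(z-b_j)^{\alpha_j-1},\qquad N=1+\deg P\ge2 .$$
List the numbers $\alpha_i$ with $i\notin J$, followed by $S$ copies of
$1$. By (\ref{cond}) the list has $n-|J|+S=N+1$ entries. Call a smallest
entry $y$ and the others $x_1,\dots,x_N$. Then $X=\sum x_i\ge Ny>y$.

Take $a_1,\dots,a_N$ from Lemma 1, and let $g$ be the HCMU metric of
Theorem B. By (\ref{key}), the zeros of $f$ in $\C$ are exactly the
$b_j$, with orders $\alpha_j-1$. So the saddle points of $K$ are exactly
the $b_j$, with angles $2\pi\alpha_j$. The points $a_1,\dots,a_N,\infty$
are extremal points, and their angles are $2\pi$ times the entries of
the list. The $S$ entries equal to $1$ give smooth points, and the
others give one singular point of angle $2\pi\alpha_i$ for each
$i\notin J$.

Thus $g$ has exactly $n$ singular points $q_1,\dots,q_n$, the angle at
$q_i$ is $2\pi\alpha_i$, and $q_j=b_j$ for $j\in J$. Pulling back $g$
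and the complex structure by an orientation-preserving diffeomorphism
$S^2\to\C\cup\{\infty\}$ that sends each $p_i$ to $q_i$ gives the
required metric. $\Box$

\medskip\noindent{\bf Remark 1:} The proof gives slightly more than
Theorem A. The $b_j$ were arbitrary, so on the Riemann sphere the saddle
points and the minimum point may be placed anywhere. One cannot in
general place all the $p_i$. Take $n=4$, $J=\{1\}$, $\alpha_1=2$, and
$\alpha_2,\alpha_3,\alpha_4$ not integers. By [5], $p_1$ must be the
zero of a $1$-form whose only poles are simple ones at $p_2,p_3,p_4$,
with residues taken from a finite list determined by the angles. This
leaves finitely many positions for $p_1$.

\medskip\noindent{\bf Remark 2:} We chose $y$ from the whole list,
including the $1$'s, and this is why no cases arise. In [3] the minimum
is put at a singular point. That choice is not available when
$J=\{1,\dots,n\}$, and it would give $X=y$ when $\alpha_1=\alpha_2=2$,
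$n=2$ and $J=\{1\}$. The proof above covers these cases as well.

\medskip\noindent{\bf Remark 3:} For the K-Surface
$S^2_{\{2,\frac12,\frac13\}}$, an example in [3], we get $y=\frac13$,
$(x_1,x_2)=(1,\frac12)$ and $r=\frac92$. The metric is (\ref{metric})
with
$$f=\frac1{z-2}+\frac1{2(z+1)}=\frac{3z}{2(z-2)(z+1)},\qquad
s(1+s)^{7/2}=|z-2|^2\,|z+1| .$$
Its singular points are $0$, $-1$ and $\infty$, and $z=2$ is a smooth
maximum point.

\medskip\noindent{\bf Remark 4:} We close with two questions.
\begin{enumerate}
\item The proof of Lemma 1 uses only that no nonempty subfamily of the
$x_i$ has sum zero. Can the full criterion of [6] and [7], which governs
metrics with several minimum points, be obtained by a similar argument?
\item Is there an equally short algebraic proof of the existence theorem
of [10] in positive genus?
\end{enumerate}

\end{document}
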